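# Rank-one convexity of isotropic energies without regularity assumptions or Baker–Ericksen inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Voss, Ghiba and Neff proved that an isotropic energy on $\mathrm{GL}^+(n)$ is rank-one convex if it is elliptic at all matrices with simple singular values and is $C^2$ up to the boundary as a function of the ordered singular values. We remove the regularity assumption: an energy given only at matrices with simple singular values, and rank-one convex there, has a unique rank-one convex extension. Isotropy is not needed for this. For isotropic energies we also weaken the ellipticity assumption. It suffices to test symmetric matrices, and the Baker–Ericksen inequalities can be deleted from the classical criteria. This gives a local necessary and sufficient criterion for arbitrary isotropic functions in every dimension. We show that it is optimal in three respects.

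## 1. Introduction

Let $n\ge2$, and let $\operatorname{sv}(F)$ be the decreasingly ordered vector of singular values of $F$. Put
$$O=\{\lambda_1>\dots>\lambda_n>0\},\qquad \overline O=\{\lambda_1\ge\dots\ge\lambda_n>0\},$$
$$S=\{F\in \mathrm{GL}^+(n):\operatorname{sv}(F)\in O\}.$$
Functions of the form $W_g=g\circ\operatorname{sv}$ are called *isotropic*. Partial derivatives of $g$ are written $g_i,g_{ij}$.

A real function on a set of matrices is *rank-one convex* if it is convex on every rank-one segment contained in that set. This is a local property. For twice differentiable functions on open sets it is equivalent to Legendre–Hadamard ellipticity.

For $x\in\mathbb R^n$, with $t^\pm=\max(\pm t,0)$, define the linear differential operator
$$\mathcal L_xg=\sum_{i,j}g_{ij}x_ix_j+2\sum_{i<j}\left[\frac{g_i-g_j}{\lambda_i-\lambda_j}(x_ix_j)^++\frac{g_i+g_j}{\lambda_i+\lambda_j}(x_ix_j)^-\right]\qquad\text{on }O.$$

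### Known results

**From simple singular values to all matrices.** Martin, Voss, Ghiba and Neff [7] proved that $W_g$ is rank-one convex on $\mathrm{GL}^+(n)$ if it is elliptic on $S$ and $g\in C^2(\overline O)$. For $n=2$ they need only $g\in C^2(O)\cap C^1(\overline O)$. I know of no later improvement of this theorem.

**Criteria in singular values.** For $g\in C^2$, ellipticity at a matrix with singular values $\lambda\in O$ is equivalent to the following two conditions together:

- the Baker–Ericksen inequalities $\lambda_1g_1\ge\dots\ge\lambda_ng_n$;
- $\mathcal L_xg(\lambda)\ge0$ for all $x$, which is the copositivity of $2^{n-1}$ matrices.

See Knowles–Sternberg [6] for $n=2$, Simpson–Spector [12] for $n=3$, and Šilhavý [10] and Dacorogna [4] in general. Criteria requiring less smoothness exist [1, 10, 11], but, as noted in [7], they are generally non-local.

**Removable sets.** Tabor and Tabor [13] proved that locally convex functions extend across closed sets that are avoided by a dense family of segments. Pokorný and Rmoutil [8] refined this, and Riihentaus [9] treated continuous separately convex functions. For a function already known to be continuous, convexity in a given direction passes across such a set by approximating segments. We use this standard observation too.

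### New results

A function is *locally semiconvex* if near each point it becomes convex after adding a multiple of $|\lambda|^2$.

**Theorem A.** *For an arbitrary function $g:O\to\mathbb R$ the following are equivalent.*

- **(a)** *$W_g$ extends from $S$ to a rank-one convex function on $\mathrm{GL}^+(n)$.*
- **(b)** *$W_g$ is rank-one convex on $S$.*
- **(c)** *$W_g$ is rank-one convex on the set of symmetric, possibly indefinite, matrices $A$ with $\operatorname{sv}(A)\in O$.*
- **(d)** *$g$ is continuous, and $\mathcal L_xg\ge0$ in the sense of distributions on $O$ for every $x\in\mathbb R^n$.*
- **(e)** *$g$ is locally semiconvex on $O$, and for almost every $\lambda$ we have $\mathcal L_xg(\lambda)\ge0$ for all $x$.*

*The extension in (a) is unique, isotropic and locally Lipschitz. Consequently, for $g:\overline O\to\mathbb R$, the function $W_g$ is rank-one convex on $\mathrm{GL}^+(n)$ if and only if $g$ is continuous at the points of $\overline O\setminus O$ and $g|_O$ satisfies one of (b)–(e).*

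Thus the hypothesis $g\in C^2(\overline O)$ of [7] can be replaced by continuity, which is necessary. Moreover, the continuous boundary values exist automatically.

Conditions (d) and (e) do not contain the Baker–Ericksen inequalities. For example, when $n=2$ and $g\in C^2(O)$, condition (a) is equivalent to
$$g_{11},g_{22}\ge0,\qquad \sqrt{g_{11}g_{22}}\pm g_{12}+\frac{g_1\mp g_2}{\lambda_1\mp\lambda_2}\ge0\qquad\text{on }O.$$
To my knowledge this redundancy has not been noted before. It is a global effect. For large $M$, the function $M|\lambda-\lambda^0|^2-\sum_i\lambda_i$ satisfies $\mathcal L_xg\ge0$ near $\lambda^0\in O$, but violates the Baker–Ericksen inequalities at $\lambda^0$.

The extension statement holds without isotropy, and also for incompressible materials. Let $\mathrm{Sym}^+(n)$ be the cone of positive definite symmetric matrices.

**Theorem B.** *Let $M$ be a relatively open subset of $\mathrm{GL}^+(n)$, $\mathrm{Sym}^+(n)$ or $\mathrm{SL}(n)$, and let $N=\dim M$. Let $E\subset M$ be relatively closed with $\mathcal H^{N-1}(E)=0$, and let $f:M\setminus E\to\mathbb R$ be rank-one convex. In the case of $\mathrm{SL}(n)$, assume also that $f$ is bounded above near each point of $M\setminus E$.*

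*Then $f$ has a unique rank-one convex extension to $M$, and this extension is locally Lipschitz. One may take for $E$ the set of matrices in $M$ with a repeated singular value.*

Call a relatively closed set $Z\subset\overline O$ *negligible* if every locally Lipschitz isotropic function on $\mathrm{GL}^+(n)$ that is rank-one convex on $\{F:\operatorname{sv}(F)\notin Z\}$ is rank-one convex everywhere. Put $\delta(\lambda)=\min_i(\lambda_i-\lambda_{i+1})$.

**Theorem C (optimality).**

1. *(Exceptional sets.) $Z$ is negligible if and only if the following holds.*

   **(R)** *For every open ball $B\subset O$, every locally Lipschitz function on $B$ that is locally convex on $B\setminus Z$ is convex.*

2. *(Test directions.) Let $\lambda^0\in O$, $|x^0|=1$ and $\varepsilon>0$. There is $g\in C^\infty(\overline O)$, satisfying the strict Baker–Ericksen inequalities on $O$, such that $W_g$ is not rank-one convex, although $\mathcal L_xg(\lambda)<0$ with $|x|=1$ occurs only when $|\lambda-\lambda^0|<\varepsilon$ and $\min_\pm|x\pm x^0|<\varepsilon$.*

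3. *(Boundary behaviour.) If $g$ satisfies the conditions of Theorem A, then $D^2g\ge-C\delta^{-1}I$ in $O$ near each point of $\overline O$. Even for $g\in C^\infty(O)$, the bound $C/\delta$ cannot be improved to $o(1/\delta)$, and the extension of $g$ to $\overline O$ need not have one-sided derivatives along the boundary.*

Part 1 reduces the question of exceptional sets exactly to a removability problem for ordinary convex functions. The boundary of $O$ plays no role in (R). The condition holds if $\mathcal H^{n-1}(Z\cap O)=0$, and for some sets of positive measure [8, 13]. It fails if $Z$ contains a piece of a smooth hypersurface in $O$: on a small ball, take $C|\lambda|^2$ minus the distance to the hypersurface.

We use the following standard facts. Separately convex functions on open subsets of $\mathbb R^n$ are locally Lipschitz. A locally semiconvex function has a second-order expansion almost everywhere, by Alexandrov's theorem. Its distributional Hessian is a measure whose density is the pointwise Hessian and whose singular part is positive semidefinite. Its gradient is continuous on the set where it exists.

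## 2. Proof of Theorem B

**Flows.** In the first two cases, consider the flows $\Phi_t(F)=F+tH$ with $H$ of rank one, and symmetric in the second case. On $\mathrm{SL}(n)$, consider $\Phi_t(F)=F(I+t\,a\otimes b)$ with $a\cdot b=0$.

In each case the rank-one segments are exactly the arcs of orbits of these flows, and the parametrization is affine. The velocities span every tangent space. For $\mathrm{SL}(n)$ this holds because the matrices $e_i\otimes e_j$ and $(e_i+e_j)\otimes(e_i-e_j)$, $i\ne j$, span the trace-free matrices.

In the first two cases $f$ is separately convex with respect to a basis of rank-one matrices. On a small box in $M\setminus E$ it is therefore bounded above by its maximum over the vertices. So in all three cases $f$ is locally bounded above on $M\setminus E$.

Since $\mathcal H^N(\mathbb R\times E)=0$, the set $E_\Phi=\bigcup_t\Phi_t(E)$ is null for each flow $\Phi$. The orbit of a point outside $E_\Phi$ misses $E$.

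Fix $F_0\in M$, possibly in $E$. Choose flows $\Phi^1,\dots,\Phi^N$ whose velocities at $F_0$ form a basis. For $t\in\mathbb R^N$ put
$$z_0(F,t)=F,\qquad z_k(F,t)=\Phi^k_{t_k}\big(z_{k-1}(F,t)\big).$$
Each $z_k(\cdot,t)$ is a diffeomorphism, and $(F,t)\mapsto(F,z_N(F,t))$ is a local diffeomorphism at $(F_0,0)$. Call $(F,t)$ *good* if $z_{k-1}(F,t)\notin E_{\Phi^k}$ for all $k$. For each $t$, the pair $(F,t)$ is good for almost every $F$.

We carry out Steps 1 and 2 twice. The first time we replace $(M,E)$ by $(M\setminus E,\emptyset)$. Then every pair is good, no continuity is needed, and the conclusion is that $f$ is continuous on $M\setminus E$. The second time we use this continuity to pass from almost all points to all points outside $E$.

**Step 1: an upper bound near $F_0$.** As $E$ is null, there is an arbitrarily small $t\in(0,\infty)^N$ such that none of the points $z_N(F_0,\sigma t)$ lies in $E$. Here $\sigma$ runs through the $2^N$ diagonal sign matrices. Hence there are a neighbourhood $V$ of $F_0$ and a constant $A$ with
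$$f(z_N(F,\sigma t))\le A\qquad\text{for all }F\in V\text{ and all }\sigma.$$
If all pairs $(F,\sigma t)$ are good, then $N$ successive applications of midpoint convexity give
$$f(F)\le2^{-N}\sum_\sigma f(z_N(F,\sigma t))\le A. \tag{1}$$
Thus $f\le A$ on $V\setminus E$.

**Step 2: a Lipschitz bound near $F_0$.** The function $u=A+1-f$ is at least $1$ and is rank-one concave on $V\setminus E$. Choose a neighbourhood $V'$ of $F_0$ and $\tau>0$ such that $\Phi^k_s(V')\subset V$ for all $k$ and $|s|\le\tau$.

Let $z\in V'\setminus E_{\Phi^k}$ and $0<|s|\le\tau$. Concavity and positivity of $u$ on the segment from $\Phi^k_{-\tau\operatorname{sgn}s}(z)$ to $\Phi^k_s(z)$ give
$$u(z)\ge\frac{\tau}{\tau+|s|}\,u(\Phi_s^k(z)).$$
Consequently, for good pairs $(F,t)$ near $(F_0,0)$,
$$\log u(z_N(F,t))-\log u(F)\le\tau^{-1}\sum_k|t_k|\le C\,|z_N(F,t)-F|.$$
It follows that $|\log u(G)-\log u(F)|\le C|G-F|$ for all $F,G\notin E$ near $F_0$. Hence $f$ is bounded and Lipschitz near $F_0$, off $E$.

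**Step 3: extension and uniqueness.** Since $M\setminus E$ is dense, $f$ has a locally Lipschitz extension to $M$. Every compact rank-one segment in $M$ is a limit of arcs of the same flow that miss $E$. So the extension is rank-one convex.

Any rank-one convex extension satisfies (1) for every $F\in V$, and so is locally bounded above. By the case $E=\emptyset$ it is continuous. This proves uniqueness.

**Step 4: repeated singular values.** This is the classical von Neumann–Wigner count. A matrix in $\mathrm{Sym}^+(n)$ with a repeated eigenvalue is specified by a 2-plane, the eigenvalue on that plane, and a positive definite operator on its orthogonal complement. Such matrices therefore form the smooth image of a manifold of dimension
$$2(n-2)+1+\tfrac12(n-2)(n-1)=\tfrac12n(n+1)-2.$$
Requiring determinant $1$ determines the repeated eigenvalue and lowers this dimension by one. By polar decomposition, in all three cases the matrices with a repeated singular value lie in the smooth image of a manifold of dimension $N-2$. This image is $\mathcal H^{N-1}$-null. ∎

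## 3. Ellipticity in the sense of distributions

The map $\operatorname{sv}$ is smooth on $\operatorname{sv}^{-1}(O)$. Write $\Lambda=\operatorname{diag}\lambda$. For smooth $g$ and $\lambda\in O$, the classical formula for the second derivative of an isotropic function (see [2]) is
$$\frac{d^2}{dt^2}W_g(\Lambda+tX)\Big|_{t=0}=P_Xg(\lambda),$$
where
$$P_Xg=\sum_{i,j}g_{ij}X_{ii}X_{jj}+\frac12\sum_{i<j}\left[\frac{g_i-g_j}{\lambda_i-\lambda_j}(X_{ij}+X_{ji})^2+\frac{g_i+g_j}{\lambda_i+\lambda_j}(X_{ij}-X_{ji})^2\right]. \tag{2}$$
Let $x$ be the diagonal of $X$ and $\partial_x=x\cdot\nabla$. Then $P_X=\partial_x^2+\beta_X(\lambda)\cdot\nabla$, where $\beta_X$ is smooth in $\lambda$ and quadratic in $X$. In particular $P_X$ acts on distributions. Note that $P_X(\frac12|\lambda|^2)=|X|^2$, with the Frobenius norm.

If $X$ has rank one, then $X_{ij}X_{ji}=x_ix_j$, and therefore
$$(X_{ij}\pm X_{ji})^2=(|X_{ij}|-|X_{ji}|)^2+4(x_ix_j)^\pm.$$
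Substituting in (2) gives
$$P_Xg=\mathcal L_xg+\sum_{i<j}\frac{\lambda_ig_i-\lambda_jg_j}{\lambda_i^2-\lambda_j^2}\big(|X_{ij}|-|X_{ji}|\big)^2. \tag{3}$$
In particular, for a diagonal sign matrix $\sigma$,
$$P_X=\mathcal L_x\qquad\text{if }X=\sigma(b\otimes b),\quad x_i=\sigma_ib_i^2. \tag{4}$$
Every $x$ arises in this way, and then $|X|^2=(\sum_i|x_i|)^2\le n|x|^2$.

**Lemma 1.** *Let $U\subset O$ be open and $g$ locally Lipschitz on $U$. Let $g^\varepsilon=g*\rho_\varepsilon$ be its standard mollification.*

1. *Fix $X$. Suppose that for each compact $K\subset U$, all sufficiently small $h$ and all $\lambda\in K$,*
$$W_g(\Lambda+hX)+W_g(\Lambda-hX)\ge2g(\lambda).$$
*Then $P_Xg\ge0$ on $U$.*

2. *For each compact $K\subset U$ there is $C$ such that $P_Xg^\varepsilon\ge-C\varepsilon|X|^2$ on $K$, for all small $\varepsilon$ and all $X$ with $P_Xg\ge0$ on $U$.*

3. *$W_g$ is rank-one convex on $\{F\in \mathrm{GL}^+(n):\operatorname{sv}(F)\in U\}$ if and only if $P_Xg\ge0$ on $U$ for every rank-one $X$.*

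*Proof.* (1) Let $0\le\varphi\in C_c^\infty(U)$ and $T_h(\lambda)=\operatorname{sv}(\Lambda+hX)$. Since $T_0$ is the identity, $T_h$ is a diffeomorphism near $\operatorname{supp}\varphi$ for small $h$. A change of variables gives
$$\int(g\circ T_h)\varphi=\int g\varphi_h.$$
Here $\varphi_h$ is independent of $g$, smooth in $(h,\lambda)$, and supported in a fixed compact subset of $U$. Applying the identity to smooth functions in place of $g$ shows that $\partial_h^2\varphi_h|_{h=0}=P_X^*\varphi$, where $P_X^*$ is the formal adjoint. Hence
$$\int g\,P_X^*\varphi=\lim_{h\to0}h^{-2}\int(g\circ T_h+g\circ T_{-h}-2g)\,\varphi\ge0.$$

(2) The second-order part of $P_X$ has constant coefficients. Thus, uniformly on $K$,
$$P_Xg^\varepsilon(\lambda)-\big((P_Xg)*\rho_\varepsilon\big)(\lambda)=\int\big(\beta_X(\lambda)-\beta_X(\mu)\big)\cdot\nabla g(\mu)\,\rho_\varepsilon(\lambda-\mu)\,d\mu=O(\varepsilon|X|^2).$$

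(3) Necessity follows from (1). For sufficiency, take a compact rank-one segment in the set, with direction $H$. At a point of the segment with singular value decomposition $R\Lambda Q$, the second derivative of $W_{g^\varepsilon}$ in direction $H$ equals $P_Xg^\varepsilon(\lambda)$, where $X=R^THQ^T$. By (2) it is at least $-C\varepsilon|H|^2$. Since $W_{g^\varepsilon}\to W_g$ uniformly on the segment, $W_g$ is convex there. ∎

## 4. Proof of Theorem A

The main step is to recover the Baker–Ericksen inequalities. We use the shear curve from the classical proof of their necessity (see [5, Proposition 3.2]). Our hypothesis gives convexity only on one side of the point where two singular values meet, so we must show that the initial slope is nonnegative. For this we use Theorem B and an averaged form of Šverák's observation that separately convex functions have no concave corners (see [8, Lemma 3.1]).

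**Lemma 2.** *If (c) holds, then $\lambda_1g_1\ge\dots\ge\lambda_ng_n$ at every point of $O$ where $g$ is differentiable.*

*Proof.* By (c) and Theorem B, $W_g$ extends from $\mathrm{Sym}^+(n)\cap S$ to a locally Lipschitz rank-one convex function on $\mathrm{Sym}^+(n)$. Restrict this extension to diagonal matrices. We obtain a locally Lipschitz, separately convex function $G$ on $(0,\infty)^n$ that equals $g$ on $O$. By continuity, $G$ is invariant under permutations.

Fix a point of differentiability $\lambda^0\in O$ and an index $i<n$. Freeze the coordinates other than $i,i+1$ at their values in $\lambda^0$, and regard $G$ as a function of two variables. Let $J=(\lambda^0_{i+2},\lambda^0_{i-1})$, with the conventions $\lambda_0^0=\infty$ and $\lambda^0_{n+1}=0$. For $c\in J$ put
$$\gamma_c(t)=\big(\sqrt{c^2+t^2}+t,\ \sqrt{c^2+t^2}-t\big),\qquad p_c(t)=G(\gamma_c(t)).$$
Let $[0,T(c))$ be the interval of those $t\ge0$ for which $\gamma_c(t)\in J^2$.

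The entries of $\gamma_c(t)$ are the singular values of
$$\begin{pmatrix}2t&c\\c&0\end{pmatrix}.$$
Completing this block by the frozen diagonal entries gives a rank-one line of symmetric matrices. Its singular values lie in $O$ for $0<t<T(c)$. By (c) and continuity, $p_c$ is convex on $[0,T(c))$. Since $G$ is locally Lipschitz, the right derivative $m(c)$ of $p_c$ at $0$ is finite.

Put $h(c)=G(c,c)$ and $D(c,t)=G(c+t,c-t)-h(c)$. As $\gamma_c(t)=(c+t,c-t)+O(t^2)$, we have
$$D(c,t)/t\to m(c)\qquad(t\downarrow0),$$
and these quotients are bounded locally uniformly in $c$. Separate convexity and symmetry give
$$\begin{aligned}0&\le G(c+2t,c)+G(c-2t,c)-2G(c,c)\\&=D(c+t,t)+D(c-t,t)+h(c+t)+h(c-t)-2h(c).\end{aligned}$$
Multiply by $\varphi(c)/t$, where $0\le\varphi\in C_c^\infty(J)$, integrate, and shift variables:
$$0\le\int\frac{D(c,t)}t\big(\varphi(c-t)+\varphi(c+t)\big)\,dc+\int h(c)\,\frac{\varphi(c-t)+\varphi(c+t)-2\varphi(c)}t\,dc.$$
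As $t\downarrow0$, the first integral tends to $2\int m\varphi$ and the second tends to $0$. Hence $m\ge0$ almost everywhere.

So $p_c$ is nondecreasing on $[0,T(c))$ for almost every $c$, and by continuity for every $c\in J$. Take $c=(\lambda_i^0\lambda_{i+1}^0)^{1/2}$ and $t=(\lambda_i^0-\lambda_{i+1}^0)/2$. Then $\gamma_c(t)=(\lambda_i^0,\lambda_{i+1}^0)$ and
$$0\le p_c'(t)=2\,\frac{\lambda^0_ig_i(\lambda^0)-\lambda^0_{i+1}g_{i+1}(\lambda^0)}{\lambda^0_i+\lambda^0_{i+1}}.\qquad∎$$

We now prove the equivalences.

**(a)⇒(b)⇒(c).** The first implication is trivial. On a segment as in (c), the determinant has constant sign. After multiplication by a fixed reflection, if necessary, the segment lies in $S$ and has the same singular values.

**(c)⇒(d).** Diagonal segments show that $g$ is separately convex, hence locally Lipschitz. For $X$ as in (4),
$$\Lambda+hX=\sigma(\sigma\Lambda+h\,b\otimes b),$$
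and the matrix in parentheses is symmetric. So (c) and Lemma 1(1) give $\mathcal L_xg=P_Xg\ge0$.

**(d)⇒(c).** Since $\mathcal L_{e_i}g=g_{ii}$, the function $g$ is separately convex, hence locally Lipschitz. Take a compact segment as in (c), with direction $b\otimes b$. Write a point of it as $Q\sigma\Lambda Q^T$ with $Q$ orthogonal. There the second derivative of $W_{g^\varepsilon}$ along the segment is $P_Xg^\varepsilon(\lambda)$, with $X=\sigma(Q^Tb\otimes Q^Tb)$. By (4) and Lemma 1(2), it is at least $-C\varepsilon|b|^4$. Let $\varepsilon\to0$.

**(c) and (d)⇒(b).** By Lemma 2 and Rademacher's theorem, the sum in (3) is nonnegative almost everywhere. Hence $P_Xg\ge0$ for every rank-one $X$, and Lemma 1(3) applies.

**(b)⇒(a).** This is Theorem B, which also gives uniqueness and the Lipschitz property. The extension is isotropic by continuity.

**(d)⇔(e).** Under (d), the first-order terms of $\mathcal L_xg$ are locally bounded by $C|x|^2$. Thus $D^2g\ge-CI$ locally, and $g$ is locally semiconvex. Taking absolutely continuous parts for a countable dense set of vectors $x$ gives (e). Conversely, under (e) both the absolutely continuous part and the singular part of the measure $\mathcal L_xg$ are nonnegative.

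The last assertion of the theorem follows because the rank-one convex extension is the unique continuous extension. ∎

## 5. Proof of Theorem C

### 5.1 Condition (R) is sufficient

Let $W_g$ be locally Lipschitz, and rank-one convex off $\operatorname{sv}^{-1}(Z)$. By Lemma 1(3) and (4), $\mathcal L_xg\ge0$ on $O\setminus Z$. Write
$$\mathcal L_x=\partial_x^2+\beta(\lambda,x)\cdot\nabla.$$
The coefficient $\beta$ is jointly continuous, and is even and 2-homogeneous in $x$.

On a ball $B\Subset O$, the function $g+C|\lambda|^2$ is locally convex off $Z$ for large $C$. By (R) it is convex. So $g$ is locally semiconvex on $O$.

Let $\lambda^0$ be a point where $g$ has a second-order expansion. Fix a unit vector $x^0$ and $\varepsilon>0$. Put $\ell(x)=\beta(\lambda^0,x)\cdot\nabla g(\lambda^0)$. For large $M$, the quadratic form
$$A(x)=(\ell(x^0)+\varepsilon)|x|^2+M\big(|x|^2-(x\cdot x^0)^2\big)$$
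is strictly larger than $\ell$ on the unit sphere. By continuity of the gradient at $\lambda^0$, there is a ball $B$ about $\lambda^0$ such that $\beta(\lambda,x)\cdot\nabla g(\lambda)\le A(x)$ for all $x$ and almost all $\lambda\in B$. Hence
$$\partial_x^2(g+\tfrac12A)\ge\mathcal L_xg\ge0\qquad\text{on }B\setminus Z.$$
By (R), $g+\frac12A$ is convex on $B$. Its second derivative at $\lambda^0$ in direction $x^0$ is $\mathcal L_{x^0}g(\lambda^0)+\varepsilon$, which is therefore nonnegative. Letting $\varepsilon\to0$ proves (e). By Theorem A, $W_g$ is rank-one convex.

### 5.2 Condition (R) is necessary

Let $u$ be a counterexample to (R) on a ball $B\subset O$.

*Claim.* There is a closed ball $K\subset B$ such that, for every $M>0$, some Lipschitz function $v$ supported in $K$ satisfies
$$|\nabla v|\le1,\qquad D^2v\ge-I\ \text{ on }O\setminus Z,\qquad D^2v\not\ge-MI\ \text{ on }O. \tag{5}$$

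In each of the two cases below we choose a point $\lambda^0\in B$. We then fix a closed ball $K\subset B$ centred at $\lambda^0$, and a smooth cutoff $\chi\ge0$ supported in $K$ and equal to $1$ near $\lambda^0$. If $w$ is locally Lipschitz on $B$ and locally convex off $Z$, the product rule gives
$$D^2(\chi w)\ge-C\|w\|_{W^{1,\infty}(K)}\,I\qquad\text{off }Z. \tag{6}$$

*Case 1: there is a point $\lambda^0$ near which $u$ is not semiconvex.* Then a small positive multiple of $\chi u$ satisfies (5) for all $M$.

*Case 2: $u$ is locally semiconvex.* Since $u$ is not convex, it has a second-order expansion at some point $\lambda^0$ where $D^2u(\lambda^0)$ has a negative eigenvalue. Put $\varrho=|\lambda-\lambda^0|$. After subtracting an affine function, $|u|\le C_1\varrho^2$ near $\lambda^0$. Semiconvexity then gives $|\nabla u|=O(r)$ on $\{\varrho\le r\}$. For small $r$ define
$$w_r=\begin{cases}\max\{u,\ 4C_1r(\varrho-r/2)\},&\varrho\le r,\\ 4C_1r(\varrho-r/2),&\varrho\ge r.\end{cases}$$
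The maximum equals its second entry near $\{\varrho=r\}$, and equals $u$ near $\lambda^0$. So $w_r$ is locally convex off $Z$, and $\|w_r\|_{W^{1,\infty}(K)}=O(r)$. By (6), $v=r^{-1/2}\chi w_r$ satisfies (5) for small $r$. This proves the claim.

Choose $C_K$ with $|\beta_X|\le C_K|X|^2$ on $K$. Take $v$ as in (5) with $M=n(1+2C_K)$, and set
$$g=v+\tfrac12(1+C_K)|\lambda|^2.$$
Then $P_Xg\ge0$ on $O\setminus Z$ for all $X$. Also, $W_g$ is a positive multiple of $|F|^2$ off $\operatorname{sv}^{-1}(K)$. By Lemma 1(3), the locally Lipschitz function $W_g$ is rank-one convex off $\operatorname{sv}^{-1}(Z)$.

If $W_g$ were rank-one convex everywhere, then for $X$ as in (4) we would get
$$\partial_x^2v\ge-(1+2C_K)|X|^2\ge-M|x|^2\qquad\text{on }O.$$
This contradicts (5). So $Z$ is not negligible, and part 1 is proved.

### 5.3 No open set of test directions can be omitted

Choose a smooth function $\psi$ on $(0,\infty)$ with $\psi'>0$, $\psi''>0$, and
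$$\psi'(\lambda_i^0)=\lambda_i^0,\qquad\psi''(\lambda_i^0)=2\qquad(1\le i\le n).$$
The function $g^0=\sum_i\psi(\lambda_i)$ satisfies the strict Baker–Ericksen inequalities on $O$. Every term of $\mathcal L_xg^0$ is nonnegative, and
$$q(x):=\mathcal L_xg^0(\lambda^0)=|x|^2+\Big(\sum_i|x_i|\Big)^2.$$
The norm $\sqrt q$ has a strictly convex unit ball. A supporting functional therefore gives $\xi\in\mathbb R^n$ with $(\xi\cdot x)^2\le q(x)$, with equality exactly on $\mathbb Rx^0$.

Let $T$ be the compact set of unit vectors with $\min_\pm|x\pm x^0|\ge\varepsilon$. By compactness there are $\kappa>1$, $\eta>0$, and a ball $B\Subset O$ about $\lambda^0$ of radius less than $\varepsilon$, such that
$$\mathcal L_xg^0(\lambda)\ge\kappa(\xi\cdot x)^2+\eta\qquad(x\in T,\ \lambda\in B).$$
Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi(\lambda^0)=1$, and put
$$g=g^0+\kappa k^{-2}\chi(\lambda)\cos\big(k\,\xi\cdot(\lambda-\lambda^0)\big).$$
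Then $g=g^0$ outside $B$ and $\nabla g=\nabla g^0+O(1/k)$. Uniformly for $|x|=1$,
$$\mathcal L_xg=\mathcal L_xg^0-\kappa\chi\cos\big(k\,\xi\cdot(\lambda-\lambda^0)\big)(\xi\cdot x)^2+O(1/k).$$
For large $k$, the strict Baker–Ericksen inequalities persist, and $\mathcal L_xg\ge0$ on $O$ for $x\in T$. On the other hand,
$$\mathcal L_{x^0}g(\lambda^0)=(1-\kappa)q(x^0)+O(1/k)<0.$$
This proves part 2.

### 5.4 Boundary behaviour

Suppose $g$ satisfies the conditions of Theorem A. Near any point of $\overline O$ we then have $|\nabla g|\le L$ for some $L$. Each quotient in $\mathcal L_xg$ has modulus at most $2L/\delta$, and $2\sum_{i<j}|x_ix_j|\le(n-1)|x|^2$. So (d) gives
$$D^2g\ge-\frac{2(n-1)L}{\delta}\,I.$$

We now construct the example. For $n=2$, rank-one convex $C^1$ functions that are irregular at the conformal matrices were constructed by a different method by Cassese [3].

Fix $\mu=(1,1,\mu_3,\dots,\mu_n)$ with $1>\mu_3>\dots>\mu_n>0$. Put $\omega=\sum_{j\ge3}(\lambda_j-\mu_j)^2$, which is $0$ if $n=2$. For $r=2^{-k}$ with $k$ large, define
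$$d=\frac{\lambda_1-\lambda_2}r,\qquad s=\frac{\lambda_1+\lambda_2-2-2r}r,\qquad h_r=\frac18-d+d^2-s^2-\frac\omega r,$$
$$B_r=\{0\le d\le\tfrac12,\ |s|\le\tfrac12,\ \omega\le r/4\}\subset\overline O.$$
These sets shrink to $\mu$. They are pairwise disjoint, because $\lambda_1+\lambda_2-2\in[\frac32r,\frac52r]$ on $B_r$.

Let $\theta$ be smooth and convex, with $\theta(t)=0$ for $t\le-\frac1{16}$ and $\theta(t)=t$ for $t\ge\frac1{16}$. Put $b_r=r\theta(h_r)$ on $B_r$, and $b_r=0$ elsewhere. On the faces $d=\frac12$, $|s|=\frac12$ and $\omega=r/4$ of $B_r$ we have $h_r\le-\frac18$. Hence $\sum_rb_r$ is smooth on $O$. It is continuous on $\overline O$, since $0\le b_r\le r/8$.

Let $U=2\lambda_1$. The operator norm is convex, so $P_XU\ge0$. Put
$$V_r=U+rh_r=\frac r8+\lambda_1+\lambda_2-\frac4r(\lambda_1-1-r)(\lambda_2-1-r)-\omega.$$
On $B_r$, the gradient of $V_r$ is bounded, and all denominators in (2) other than $\lambda_1-\lambda_2$ are bounded below, uniformly in $r$. For rank-one $X$, the only terms of $P_XV_r$ that are not uniformly $O(|X|^2)$ therefore add up to
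$$-\frac8rX_{11}X_{22}+\frac2r(X_{12}+X_{21})^2=\frac2r(X_{12}-X_{21})^2\ge0.$$
So $P_XV_r\ge-C|X|^2$ on $B_r\cap O$, with $C\ge0$ independent of $r$. Since $0\le\theta'\le1$ and $\theta''\ge0$, the chain rule gives, on the same set,
$$P_X(U+b_r)=(1-\theta')P_XU+\theta'P_XV_r+r\theta''\,(\partial_xh_r)^2\ge-C|X|^2.$$
By Lemma 1(3), the function
$$g=2\lambda_1+\sum_rb_r+\frac C2|\lambda|^2$$
satisfies the conditions of Theorem A.

Consider the point of $B_r$ with $d=\frac1{32}$ and $s=\omega=0$. There $h_r>\frac1{16}$ and $\delta=r/32$. With $x=(e_1+e_2)/\sqrt2$ we obtain
$$\delta\,\partial_x^2g=\frac r{32}\Big(C-\frac4r\Big)\longrightarrow-\frac18\qquad(r\to0).$$
So the bound $C/\delta$ cannot be improved to $o(1/\delta)$.

Finally, consider the boundary ray $\mu+t(e_1+e_2)$, $t\ge0$. On it, the sum of the bumps vanishes at $t=0$ and at each $t=3r/4$, and equals $r/8$ at each $t=r$. Hence $g$ has no one-sided derivative at $\mu$ along this ray. This proves part 3. ∎
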